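\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\clos}{clos}

\begin{document}
\title{The wave spectrum of a simple manifold:\\ an elementary proof of Belishev's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belishev's theorem states that a simple compact Riemannian manifold with
boundary is isometric to the wave spectrum of its minimal Laplacian. Its
original proof rests on the Holmgren--John--Tataru uniqueness theorem and
on an extension of that theorem to measurable sets.

We give a short proof that assumes neither result. One integral transform,
with the powers of a bounded rational function as its kernels, turns a wave
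into an almost harmonic function. An elliptic estimate, proved here by a
single integration by parts, then gives unique continuation from one point
with the exact speed $1$. This describes the reachable sets of the boundary
and of all measurable subsets at once. The maximal eikonals are found by
compactness. Only textbook analysis is used.
\end{abstract}
\setcounter{section}{-1}

\section{Introduction}
\subsection{Motivation}
In \cite{B10}, M.~I.~Belishev attached a metric space $\Omega_{L_0}$, the
{\it wave spectrum}, to a symmetric semi-bounded operator $L_0$. His main
theorem says that if $L_0$ is the minimal Laplacian of a {\it simple}
manifold $\Omega$, then $\Omega_{L_0}$ is isometric to $\Omega$, and the
boundaries correspond. The usual boundary data determine $L_0$ up to
unitary equivalence, so the theorem recovers $\Omega$ from such data.

The difficulty lies in {\it local controllability}: the waves emitted from
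a set $A$ during time $t$ are dense among the functions supported in the
$t$-neighborhood of $A$. For the boundary and for regular sets, \cite{B10}
quotes this fact, which comes from Tataru's theorem \cite{Ta}; see
\cite{B97}. But the wave spectrum is defined through all projections of a
von Neumann algebra, so the fact is needed for every measurable $A$. That
extension is invoked in \cite{B10} without proof. It can be obtained by
adding Lebeau's strong uniqueness theorem \cite{Le} to Tataru's. Our aim is
to replace both theorems by one short argument.

\subsection{Content}
We prove Theorem 1 of \cite{B10} with its original definitions and
hypotheses. The wave spectrum is recalled in section 1. The proof has three
stages.
\begin{itemize}
\item A wave that vanishes to infinite order on a time segment vanishes in
a region that spreads with speed $1$ (sections 2.1 and 2.2). This is the
main step.
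\item Local controllability follows by duality, for the boundary and for
measurable sets together (section 2.3).
\item Each function $\dist(\cdot,x)$ is an eikonal, and each eikonal lies
below such a function. The theorem follows (section 3).
\end{itemize}
The tools are the spectral theorem, solvability and regularity for the
Dirichlet problem, the trace theorem, the differentiation theorems of
Lebesgue and Rademacher, and Stieltjes inversion. No result of \cite{B10}
and no unique continuation theorem is assumed.

\subsection{Comments}
The later paper \cite{B13} defines the wave spectrum through atoms of a
lattice, and \cite{BS} develops this order-theoretic construction for metric
spaces. Neither replaces the analytic input. A modern proof of Tataru's
theorem for time-independent coefficients is given in \cite{LL}. That route
goes through symbolic calculus with a large parameter, Carleman estimates
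for the wave operator with a Gaussian multiplier in the time frequency,
convexification of weights, and a sweep by non-characteristic surfaces. None
of these appears below. On the operator side, we do not need the second
iterative procedure of \cite{B10}, the Stone--Weierstrass and maximal ideal
argument, or the identification of the von Neumann algebra.

Several ideas are borrowed. The passage from a wave to an elliptic equation
by a complex transform in time is due to Robbiano \cite{Ro}. Closest to our
argument are Lebeau \cite{Le} and Vessella \cite{Ve}. They combine
polynomial kernels of the type $(1-\zeta^2)^k$, which go back to Boman
\cite{Bo}, with a singular elliptic Carleman estimate, and conclude that the
wave vanishes in some neighborhood of the segment. Lemma \ref{elliptic} is a
weak form of Aronszajn's estimate \cite{Ar}, and the change of radial
variable in its proof is in the spirit of \cite[sec.~17.2]{Ho}. The moment
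argument in Lemma \ref{local} is the classical theorem on bounded moments.
The duality in section 2.3 is standard, and the identification of eikonals
with distance functions is Belishev's.

What is new, to our knowledge, is the bounded kernel (\ref{kernel}) and the
observation that its moments yield the {\it exact} speed. This is what makes
Tataru's theorem unnecessary. The statement of Corollary \ref{global} is not
new, since it follows from \cite{Le} and \cite{Ta} together.

\section{Wave spectrum}
\subsection{Definitions}
Throughout, $\Omega$ is a smooth compact connected Riemannian manifold of
dimension $n$ with boundary $\Gamma\neq\emptyset$, and
${\cal H}=L_2(\Omega)$. The minimal Laplacian is
$L_0=-\Delta|_{H^2_0(\Omega)}$. Its Friedrichs extension $L$ is the
Dirichlet Laplacian, and ${\cal D}={\rm Ker\,}L_0^*$ consists of the
harmonic functions in ${\cal H}$. We write $P_{\cal A}$ for the projection
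onto the closure of a linear set ${\cal A}$. Put
$$
C(t)=\cos(tL^{1/2}),\quad S(t)=L^{-1/2}\sin(tL^{1/2}),\quad
v^h(t)=\int_0^tS(t-s)h(s)\,ds .
$$

The following definitions are those of \cite{B10}. The {\it extension} of a
closed subspace ${\cal A}$ is given by $E^0{\cal A}={\cal A}$ and
$$
E^t{\cal A}=\clos\{v^h(t)\mid h\in L_2((0,t);{\cal A})\},\qquad t>0 .
$$
It acts on projections by $E^tP_{\cal A}=P_{E^t{\cal A}}$. Let ${\cal M}$ be
the class of smooth functions $[0,\infty)\to{\cal D}$ that vanish near $0$.
The sets {\it reachable from the boundary} are
$$
{\cal U}^t=\{h(t)-v^{h''}(t)\mid h\in{\cal M}\},\qquad t\geq0 .
$$
Let ${\mathfrak N}$ be the smallest von Neumann algebra that contains all
$P_{{\cal U}^t}$ and whose set of projections is invariant under all $E^t$.
For a projection $P\in{\mathfrak N}$ put
$$
\tau_P=\int_0^\infty t\,d(E^tP),\qquad\text{and let}\qquad
\tau^\partial=\int_0^\infty t\,dP_{{\cal U}^t}.
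$$
We shall see that the $\tau_P$ are uniformly bounded. The elements of the
strong closure of $\{\tau_P\}$ are the {\it eikonals}. The {\it wave
spectrum} $\Omega_{L_0}$ is the set of eikonals that are maximal in the
operator order, with the metric $\|\tau-\tau'\|$. Its {\it boundary} is
$\partial\Omega_{L_0}=\{\tau\in\Omega_{L_0}\mid\tau\geq\tau^\partial\}$.

\subsection{Distance functions}
We identify a bounded function with the operator of multiplication by it.
For $A\subset\Omega$, let $\chi_A$ be its indicator, and put
$$
d_A=\dist(\cdot,A),\quad d_x=d_{\{x\}},\quad
\Omega^0[A]=A,\quad \Omega^t[A]=\{d_A<t\}\ \ (t>0).
$$
For measurable $A$, put ${\cal H}A=\chi_A{\cal H}$. Let $A^e$ be the set of
points all of whose neighborhoods meet $A$ in positive volume. Then
$A\setminus A^e$ is a null set, and the Lebesgue density points of $A$ in
$\Omega\setminus\Gamma$ are dense in $A^e$. For open $A$ one has
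$A^e=\overline A$.

We need two standard facts. First,
\begin{equation}\label{level}
\vol\{d_A=t\}=0,\qquad t>0 .
\end{equation}
Indeed, the gradient of a Lipschitz function exists and is zero almost
everywhere on a level set, while $d_A$ decreases at unit rate along a
shortest path to $\overline A$. Second, for
$y\in C_0^\infty(\Omega\setminus\Gamma)$ the smooth wave $u(t)=C(t)y$
satisfies
\begin{equation}\label{speed}
\supp u(t)\subset\{d_{\supp y}\leq|t|\}.
\end{equation}
Indeed, let $d=d_{\supp y}$ and $\lambda>0$. Since $|\nabla d|\leq1$, the
integral $\int_\Omega e^{\lambda(d-t)}(|u_t|^2+|\nabla u|^2)$ does not
increase with $t$. At $t=0$ it does not depend on $\lambda$. Now let
$\lambda\to\infty$.

\section{Local controllability}
A smooth function is {\it flat} on a set if it vanishes there with all its
derivatives. The letter $c$ denotes constants independent of the integer
$k$.

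\subsection{An elliptic estimate}
Let $o$ be a point of a smooth Riemannian manifold $X$ of dimension $n+1$
without boundary. Put $\rho=\dist(\cdot,o)$ and $B_r=\{\rho<r\}$.

\begin{lemma}\label{elliptic}
Let $R\in(0,1)$ be small enough and $0<r<R$. There are $c$ and $k_0$ such
that, if $k\geq k_0$, $V\in C_0^\infty(B_R)$ is flat at $o$, and
$|\Delta_XV|\leq\rho^k$, then
$$
\|V\|_{H^1(B_r)}\leq c\,(1+R)^k\,r^k .
$$
\end{lemma}
{\bf Proof.} We may take $V$ real. In geodesic polar coordinates
$(\rho,\theta)$ the metric is $d\rho^2+\rho^2g$. Here $g$ is a metric on the
sphere $S^n$, smooth in $\rho$ up to $\rho=0$, and $\partial_\rho g=O(\rho)$.
Let $j\,d\theta$ be its volume form. We use the variable
$s=\log\frac{\rho}{1+\rho}$ and denote
$\partial_s=\rho(1+\rho)\partial_\rho$ by a prime. Then
$$
\rho^2(1+\rho)^2\Delta_X=\partial_s^2+b\,\partial_s+(1+\rho)^2\Delta_g,
\qquad b=n(1+\rho)-1-2\rho+j'/j .
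$$
Hence $f=e^{-ks}V$ and $F=e^{-ks}\rho^2(1+\rho)^2\Delta_XV$ satisfy
$$
F=f''+(2k+b)f'+(k^2+kb)f+(1+\rho)^2\Delta_gf,\qquad
|F|\leq\rho^2(1+R)^{k+2}.
$$
Put $m=j/(1+\rho)$ and $d\mu=m\,ds\,d\theta$. Multiply the equation by $2f'$
and integrate by parts. Since $V$ is flat at $o$ and compactly supported,
there are no boundary terms:
\begin{align*}
2\int Ff'\,d\mu=\int\Big\{\Big(4k+2b-\frac{m'}m\Big)f'^2
&-\frac{\big((k^2+kb)m\big)'}{m}\,f^2\\
&+\frac{\big((1+\rho)jg^{\alpha\beta}\big)'}{m}\,
\partial_\alpha f\,\partial_\beta f\Big\}\,d\mu .
\end{align*}
We have $(1+\rho)'=\rho(1+\rho)$, while $g'$ and $j'$ are $O(\rho^2)$. Also
$m'/m=-\rho+O(\rho^2)$, $b=O(1)$ and $b'=O(\rho)$. So the three terms in
braces are
$$
(4k+O(1))f'^2,\qquad k^2\rho\,(1+O(\rho+k^{-1}))f^2,\qquad
\rho\,(1+O(\rho))|\nabla_gf|^2 .
$$
Put $Q=f'^2+k^2f^2+|\nabla_gf|^2$. As $2Ff'\leq F^2+f'^2$, for small $R$ and
large $k$ we get
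$$
\int\rho\,Q\,d\mu\leq2\int F^2d\mu\leq c\,(1+R)^{2k}.
$$
Finally, $e^s\leq\rho$ gives $V^2+|\nabla V|^2\leq3r^{2k-2}Q$ on $B_r$, and
the volume form of $X$ is $\rho^{n+1}(1+\rho)^2d\mu\leq4\rho\,d\mu$.
\hfill$\square$

\subsection{Continuation from a point}
In this section $M$ is a smooth Riemannian manifold without boundary, not
necessarily complete. Let $a>0$ and $x_0\in M$, and assume that
\begin{equation}\label{hyp}
\begin{gathered}
u\in C^\infty(M\times[-a,a]),\qquad u_{tt}=\Delta u,\qquad
u(x,-t)=u(x,t),\\
u\ \text{is flat on}\ \{x_0\}\times[-a,a].
\end{gathered}
\end{equation}

\begin{lemma}\label{local}
Let $q>1$. For all small $r>0$, the wave $u$ vanishes on the cylinder
$\{\dist(x,x_0)<r,\ |t|<a-qr\}$, and so is flat on its closure.
\end{lemma}
{\bf Proof.} Let $X=M\times{\mathbb R}$, with points $(x,z)$, and let
$o=(x_0,0)$. Then $\Delta_X=\Delta+\partial_z^2$ and
$\rho^2=\dist(x,x_0)^2+z^2$. Fix $q_1\in(1,q)$. Then fix $R$ so small that
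$\overline{B_R}$ is compact, Lemma \ref{elliptic} applies, and
$$
\kappa(1+R)<q_1,\qquad\text{where }\ \kappa=1+R/(2a).
$$

{\it The kernel.} For $\zeta=t+iz$ put
\begin{equation}\label{kernel}
p(\zeta)=\frac{a^2-\zeta^2}{2a}\,,\qquad
K(\zeta)=\frac{p(\zeta)}{1+2p(\zeta)/R}\,.
\end{equation}
In the strip $|t|\leq a$ we have ${\rm Re\,}p=(a^2-t^2+z^2)/(2a)\geq0$. So
$K$ is holomorphic near the strip, and $|K|\leq\min\{|p|,R/2\}$ in it. In
particular,
\begin{equation}\label{bounds}
|K(t+iz)|\leq R/2,\qquad|K(\pm a+iz)|\leq\kappa|z|
\qquad(|t|\leq a,\ |z|\leq R).
\end{equation}
On $[0,a]$ the function $K$ is real and strictly decreasing, with $K(a)=0$
and $K'(a)=-1$.
\smallskip

{\it The transform.} The functions
$$
V_k(x,z)=\int_{-a}^aK(t+iz)^{k+1}u(x,t)\,dt,\qquad k\geq1,
$$
are smooth on $X$ and flat at $o$. On holomorphic functions of $\zeta$ one
has $\partial_z^2=-\partial_t^2$. Therefore the wave equation gives
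$$
\Delta_XV_k=\int_{-a}^a\big(K^{k+1}u_{tt}-(K^{k+1})_{tt}\,u\big)\,dt
=\Big[K^{k+1}u_t-(k+1)K^kK'u\Big]_{t=-a}^{t=a}.
$$
By (\ref{bounds}), on $B_R$ we have
$$
|\Delta_XV_k|\leq ck(\kappa\rho)^k,\qquad
|V_k|+|\nabla V_k|\leq ck(R/2)^k .
$$
Take $\eta\in C_0^\infty(B_R)$ equal to $1$ on $B_{R/2}$. Its derivatives are
supported where $\rho\geq R/2$, so
$|\Delta_X(\eta V_k)|\leq ck(\kappa\rho)^k$ everywhere. Fix $r<R/2$. For
large $k$, Lemma \ref{elliptic} yields
\begin{equation}\label{small}
\|V_k\|_{H^1(B_r)}\leq ck\,\kappa^k(1+R)^kr^k\leq c\,(q_1r)^k .
\end{equation}

{\it The moments.} Let $\varphi$ be a test function on the ball
$\{\dist(x,x_0)<r\}$ of $M$, and put $\psi(t)=\int_Mu(\cdot,t)\varphi$. By
the trace theorem, the $L_2$-norm of $V_k(\cdot,0)$ on this ball also obeys
the bound (\ref{small}). Since $K$ and $\psi$ are even, we obtain
$$
\Big|\int_0^aK(t)^k\psi(t)\,dt\Big|\leq c\,(q_1r)^k
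$$
for large $k$, and hence, with a larger $c$, for all $k\geq0$. These
integrals are the moments $\beta_k$ of the image $\beta$ of the measure
$\psi\,dt$ under $K:[0,a]\to[0,K(0)]$. Thus the Cauchy transform
$$
\int\frac{d\beta(\lambda)}{w-\lambda}=\sum_{k\geq0}\beta_kw^{-k-1}
$$
continues holomorphically from large $w$ to the whole region $|w|>q_1r$. It
has no jump across $(q_1r,\infty)$, so $\beta$ vanishes there by Stieltjes
inversion. As $K$ is injective on $[0,a]$, this means that $\psi(t)=0$
wherever $K(t)>q_1r$.

For small $r$ we have $K(a-qr)=qr+O(r^2)>q_1r$. Then $\psi(t)=0$ for
$|t|\leq a-qr$, whatever $\varphi$ is. \hfill$\square$

\begin{corollary}\label{global}
Under (\ref{hyp}), $u(x,0)=0$ whenever $\dist(x,x_0)<a$.
\end{corollary}
{\bf Proof.} Join $x_0$ to $x$ by a unit speed path $\xi:[0,\ell]\to M$ with
$\ell<a$, and take $q>1$ with $q\ell<a$. Consider the $s\in[0,\ell]$ for
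which $u$ is flat on $\{\xi(s)\}\times[-a+qs,a-qs]$. They form a closed set
that contains $0$. If it contains $s<\ell$, then Lemma \ref{local}, applied
to this shorter segment, shows that it contains $s+r$ for small $r>0$. So its
largest element is $\ell$. \hfill$\square$

\subsection{Reachable sets}
\begin{lemma}\label{control}
Let $T>0$, and let $A\subset\Omega$ be measurable with $\vol A>0$. Then
$$
{\rm(a)}\quad E^T{\cal H}A={\cal H}\,\Omega^T[A^e],\qquad\qquad
{\rm(b)}\quad\clos{\cal U}^T={\cal H}\,\Omega^T[\Gamma].
$$
\end{lemma}
{\bf Proof.} We compare orthogonal complements. Since $S(0)=0$ and $S'=C$,
the definition of $v^h$ gives
\begin{equation}\label{dualA}
y\perp E^T{\cal H}A\quad\Longleftrightarrow\quad
\chi_AC(t)y=0\ \text{ for }|t|\leq T .
\end{equation}
For $h\in{\cal M}$, integration by parts gives
$h(T)-v^{h''}(T)=\int_0^T(I-C(T-s))h'(s)\,ds$, and $h'$ runs over all of
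${\cal M}$. Hence
\begin{equation}\label{dualG}
y\perp{\cal U}^T\quad\Longleftrightarrow\quad
P_{\cal D}C(t)y=P_{\cal D}\,y\ \text{ for }|t|\leq T .
\end{equation}
Let $Z=A^e$ in case (a) and $Z=\Gamma$ in case (b). We must show that the
corresponding condition holds if and only if $y=0$ on $\Omega^T[Z]$.
\smallskip

Suppose that $y=0$ on $\Omega^T[Z]$. By (\ref{level}) and approximation, we
may assume $y\in C_0^\infty(\{d_Z>T\}\setminus\Gamma)$. By (\ref{speed}),
$u(t)=C(t)y$ vanishes near $Z$ for $|t|\leq T$. In case (a) this gives the
condition in (\ref{dualA}). In case (b) it gives $u(t)\in{\rm Dom\,}L_0$, so
that $u_{tt}=-L_0u\perp{\cal D}$. As $u_t(0)=0$, the condition in
(\ref{dualG}) follows.
\smallskip

Conversely, let $y$ satisfy the condition. Take an even mollifier
$\phi_\varepsilon$ supported in $(-\varepsilon,\varepsilon)$, where
$\varepsilon<T$. Put $a=T-\varepsilon$ and
$$
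u(t)=\int\phi_\varepsilon(s)\,C(t-s)y\,ds
=C(t)\,\widehat{\phi_\varepsilon}(L^{1/2})\,y .
$$
This function is smooth in $t$ with values in the domain of every power of
$L$. By elliptic regularity, $u\in C^\infty(\Omega\times{\mathbb R})$. It is
even in $t$, solves the wave equation, and vanishes on $\Gamma$. Since
$u(0)\to y$ as $\varepsilon\to0$, it suffices to prove that $u(0)=0$ on
$\Omega^a[Z]$.

(a) For $|t|\leq a$, the function $u(\cdot,t)$ vanishes almost everywhere on
$A$. So it is flat at every density point $x_0\notin\Gamma$ of $A$.
Otherwise its leading Taylor term would keep it nonzero on a small open cone
with vertex $x_0$. Thus (\ref{hyp}) holds with $M=\Omega\setminus\Gamma$.
Distances in $M$ and in $\Omega$ agree, because a path can be pushed off
$\Gamma$ with an arbitrarily small change of length. The points $x_0$ are
dense in $A^e$, so Corollary \ref{global} gives the claim.

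(b) For $|t|\leq a$, the vector $P_{\cal D}u(t)$ is constant, so
$\Delta u=u_{tt}\perp{\cal D}$. By Green's formula,
$\int_\Gamma\partial_\nu u\,\overline w=0$ for every harmonic
$w\in C^\infty(\Omega)$. The trace of $w$ can be any smooth function, so the
normal derivative $\partial_\nu u$ vanishes. Both Cauchy data of $u$ are now
zero on $\Gamma\times[-a,a]$. In boundary normal coordinates, the wave
equation shows by induction that all higher normal derivatives are zero too.
Attach an open collar to $\Omega$ and extend the metric smoothly, obtaining a
manifold $M$. The extension of $u$ by zero satisfies (\ref{hyp}) for every
$x_0\in\Gamma$, and Corollary \ref{global} gives the claim. \hfill$\square$

\section{Application to the wave spectrum}
\subsection{Simple manifolds}
We recall the definition from \cite{B10}. For a family $\alpha$ of subsets of
$\Omega$, let $\Xi[\alpha]$ be the algebra of sets it generates. Put
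$$
\sigma[\alpha]=\{\Omega^t[{\rm int\,}A]\mid A\in\Xi[\alpha],\ t\geq0\},
$$
$$
\gamma=\{\Omega^t[\Gamma]\}_{t\geq0},\qquad
\alpha_\Gamma=\bigcup_{j\geq1}\sigma^j[\gamma].
$$
Interiors and boundaries of sets refer to the topology of $\Omega$. The
manifold is {\it simple} if every $x\in\Omega$ lies in all members of some
decreasing sequence $\omega_j\in\alpha_\Gamma$ with $\vol\omega_j>0$ and
$\diam\omega_j\to0$.

\subsection{The isometry}
\begin{theorem}[Belishev]
If $\Omega$ is simple, then $\Omega_{L_0}=\{d_x\mid x\in\Omega\}$. The map
$i:d_x\mapsto x$ is an isometry of $\Omega_{L_0}$ onto $\Omega$, and
$i(\partial\Omega_{L_0})=\Gamma$.
\end{theorem}
{\bf Proof.}
\smallskip

{\bf I. Projections.} The multiplications by bounded measurable functions
form a von Neumann algebra, whose projections are the $\chi_A$. By Lemma
\ref{control}, it contains all $P_{{\cal U}^t}$ and is invariant under all
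$E^t$. So it contains ${\mathfrak N}$, and every projection of
${\mathfrak N}$ is an indicator.

The sets $A$ with $\vol\partial A=0$ and $\chi_A\in{\mathfrak N}$ form an
algebra of sets, closed under taking interiors. By Lemma \ref{control} and
(\ref{level}), this algebra contains $\gamma$, and it contains all
$\Omega^t[A]$ whenever it contains the open set $A$. Hence it contains
$\alpha_\Gamma$. Thus $\chi_\omega\in{\mathfrak N}$ for every
$\omega\in\alpha_\Gamma$.
\smallskip

{\bf II. Eikonals.} Let $P=\chi_A\in{\mathfrak N}$ be nonzero. By Lemma
\ref{control}, for $t>0$ the projections $E^tP$ and $P_{{\cal U}^t}$ are the
spectral projections of $d_{A^e}$ and $d_\Gamma$ for the interval $[0,t)$.
Therefore
$$
\tau_P=d_{A^e},\qquad\tau^\partial=d_\Gamma .
$$
For $P=0$ we have $\tau_P=0$. So $\|\tau_P\|\leq\diam\Omega$ for all $P$. We
draw two conclusions.

{\it Every $d_x$ is an eikonal.} Take the sets $\omega_j\ni x$ from the
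definition of simplicity, and let $P_j=\chi_{\omega_j}\in{\mathfrak N}$.
Since $\emptyset\neq\omega_j^e\subset\overline{\omega_j}$, we have
$\|\tau_{P_j}-d_x\|\leq\diam\omega_j\to0$.

{\it Every eikonal $\tau$ satisfies $\tau\leq d_x$ for some $x$.} This is
clear for $\tau=0$, and for $\tau=d_{A^e}$ any $x\in A^e$ will do. A general
$\tau$ is the strong limit of a net of such operators
$\tau_\lambda\leq d_{x_\lambda}$. By compactness of $\Omega$, a subnet of
$x_\lambda$ converges to some $x$. Along it $d_{x_\lambda}\to d_x$
uniformly, so $\tau\leq d_x$.
\smallskip

{\bf III. Maximal eikonals.} By part II, a maximal eikonal equals some
$d_x$. Conversely, let $d_x\leq\tau$ for an eikonal $\tau$. Then
$d_x\leq\tau\leq d_{x'}$ for some $x'$. Evaluating the continuous functions
$d_x\leq d_{x'}$ at $x'$ gives $x=x'$, so $\tau=d_x$. Thus the maximal
eikonals are exactly the $d_x$.

By the triangle inequality, with equality at $x$,
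$$
\|d_x-d_{x'}\|=\max_\Omega|d_x-d_{x'}|=\dist(x,x').
$$
Finally, $d_x\geq d_\Gamma$ holds if $x\in\Gamma$, and fails at the point
$x$ if $x\notin\Gamma$. Hence $i(\partial\Omega_{L_0})=\Gamma$.
\hfill$\square$

\subsection{Comments and remarks}
{\bf The kernel.} The proof of Lemma \ref{local} has two error terms, and
both must be at most $\rho^k$, up to a factor whose $k$-th root is close to
$1$. With the polynomial kernel $p$, the error from $t=\pm a$ requires
$R\ll a$, whereas the error from the cutoff requires $R\gtrsim p(0)=a/2$. A
fixed factor in the speed is then lost. Passing from $p$ to $K$ keeps the
slope at $\pm a$ and lowers the supremum to $R/2$, so both requirements are
met.
\medskip

\noindent{\bf Scope.} Simplicity is used only to show that each $d_x$ is an
eikonal. Section 2 holds for every $\Omega$. It treats only the wave equation
of a smooth time-independent metric, which is all that Theorem 1 requires.
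Tataru's theorem covers a much wider class of operators.

\begin{thebibliography}{99}
\bibitem{Ar} N.~Aronszajn. A unique continuation theorem for solutions of
elliptic partial differential equations or inequalities of second order.
{\it J. Math. Pures Appl.} 36 (1957), 235--249.

\bibitem{B97} M.~I.~Belishev. Boundary control in reconstruction of
manifolds and metrics (the BC method). {\it Inverse Problems} 13 (1997),
R1--R45.

\bibitem{B10} M.~I.~Belishev. An unitary invariant of semi-bounded operator
and its application to inverse problems. arXiv:1004.1646 (2010).

\bibitem{B13} M.~I.~Belishev. A unitary invariant of a semi-bounded operator
in reconstruction of manifolds. {\it J. Operator Theory} 69 (2013),
299--326; arXiv:1208.3084.

\bibitem{BS} M.~I.~Belishev, S.~A.~Simonov. A wave model of metric spaces.
{\it Funct. Anal. Appl.} 53 (2019), 79--85; arXiv:1901.04317.

\bibitem{Bo} J.~Boman. A local vanishing theorem for distributions.
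{\it C. R. Acad. Sci. Paris S\'er. I} 315 (1992), 1231--1234.

\bibitem{Ho} L.~H\"ormander. {\it The Analysis of Linear Partial
Differential Operators III.} Springer, 1985.

\bibitem{LL} C.~Laurent, M.~L\'eautaud. Lectures on unique continuation for
waves. arXiv:2307.02155 (2023).

\bibitem{Le} G.~Lebeau. Un probl\`eme d'unicit\'e forte pour l'\'equation
des ondes. {\it Comm. Partial Differential Equations} 24 (1999), 777--783.

\bibitem{Ro} L.~Robbiano. Th\'eor\`eme d'unicit\'e adapt\'e au contr\^ole
des solutions des probl\`emes hyperboliques. {\it Comm. Partial Differential
Equations} 16 (1991), 789--800.

\bibitem{Ta} D.~Tataru. Unique continuation for solutions to PDE's; between
H\"ormander's theorem and Holmgren's theorem. {\it Comm. Partial
Differential Equations} 20 (1995), 855--884.

\bibitem{Ve} S.~Vessella. Quantitative estimates of strong unique
continuation for wave equations. {\it Math. Ann.} 367 (2017), 135--164;
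arXiv:1406.7798.
\end{thebibliography}
\end{document}
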